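\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ts}{\mathsf T}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Extension of operators]{Extension of operators on subspaces of
uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space such that every operator from a subspace of $X$
into $X$ extends to $X$, with a uniform bound on the norm. By a theorem of
Castillo and Plichko, either $X$ is an $\mathcal L_\infty$-space or it has
type $2-\epsilon$ and cotype $2+\epsilon$ for all small $\epsilon>0$. Castillo,
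Ferenczi and Moreno asked whether the second alternative can occur for a
space which is not isomorphic to a Hilbert space. We show that it can. Our
example $X$ is uniformly convex and has an unconditional basis, and $X^*$ has
the same extension property. On the other hand $X\oplus X^*$ fails it, which
answers a second question of the same authors. The construction uses
finite-dimensional lattices whose indicators are almost affine but far from
every affine function. We also prove an exact Hahn--Banach theorem for
operators on Hilbert couples.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Basic definitions.} Let $X$ be a real Banach space and let $\lambda\ge1$.
We say that $X$ is {\it $\lambda$-extensible} if, for every closed subspace $E$
of $X$, every bounded linear operator $S:E\to X$ has a linear extension
$T:X\to X$ with
$$\|T\|\le\lambda\|S\|.$$
If this is required only for finite-dimensional $E$, then $X$ is called a
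{\it $\lambda$-UFO}. A space is {\it uniformly finitely extensible}, or a
{\it UFO}, if it is a $\lambda$-UFO for some $\lambda$. A {\it B-UFO} is a UFO
which is B-convex, that is, of nontrivial type. This terminology follows
\cite{CFM}. Recall that uniformly convex spaces are B-convex.

Our purpose is to construct a B-UFO which is not isomorphic to a Hilbert
space.
\smallskip

{\bf Remarks.} (a) A reflexive $\lambda$-UFO is $\lambda$-extensible: extend the
restrictions of $S$ to the finite-dimensional subspaces of $E$, and take a
cluster point in the weak operator topology.

(b) Both properties pass to $1$-complemented subspaces, with the same
constant.

(c) Hilbert spaces are $1$-extensible, and every $\mathcal L_\infty$-space is
a UFO.
\smallskip

{\bf Prior results: other target spaces.} If operators from subspaces of $X$
into {\it arbitrary} spaces extend, then every subspace is complemented, and
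$X$ is isomorphic to a Hilbert space by the theorem of Lindenstrauss and
Tzafriri \cite{LT1}. If only Hilbert spaces are allowed as targets there are
many examples, since by Maurey's theorem \cite{M} type 2 is sufficient. A
variant of Maurey's theorem is proved in \cite[Section 2]{BK}.
\smallskip

{\bf Prior results: the space itself as target.} The study of UFO spaces was
begun by Moreno and Plichko \cite{MP}. Castillo and Plichko \cite{CP} proved
that a UFO is either an $\mathcal L_\infty$-space or a B-UFO, and that a B-UFO
has every type $p<2$ and every cotype $q>2$. Castillo, Ferenczi and Moreno
\cite{CFM} showed that a UFO has the uniform approximation property. They also
showed that a space which is isomorphic to its square, and all of whose
subspaces are UFO, is isomorphic to a Hilbert space. The following two
problems are posed in \cite[Section 3]{CFM}.
\begin{itemize}
\item[(I)] Is there a B-UFO which is not isomorphic to a Hilbert space?
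\item[(II)] Is the product of two B-UFO spaces a B-UFO?
\end{itemize}
\smallskip

{\bf Discussion of the main results.} We settle both problems in Section 3.
Theorem \ref{main} gives a uniformly convex and uniformly smooth space $X$,
not isomorphic to a Hilbert space, such that $X$ and $X^*$ are
$\lambda$-extensible. Theorem \ref{product} shows that $X\oplus X^*$ is not a
UFO. We also show that $X$ is isomorphic to its square. Thus in the theorem of
\cite{CFM} just quoted it does not suffice to assume that the space itself is
a UFO.

The space $X$ is an $\ell_2$-sum of finite-dimensional lattices derived from
Tsirelson's space. The main work is Theorem \ref{finite}, which says that
these lattices are extensible with an absolute constant, however far they are
from Euclidean space. In Section 4 we reduce this to the case of an operator
which is a direct sum of blocks of controlled dimension. That case is treated
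in Section 5. Each block is regarded there as an operator on a subspace of a
Hilbert couple. The blocks which satisfy a $K$-functional inequality can be
extended simultaneously. The remaining blocks form a set of at most half the
original size, measured in a suitable norm, and the argument is repeated on
this set.
\smallskip

{\bf The connection with Whitney constants.} Our construction is related to the work of
Brudnyi and Kalton \cite{BK} on functions which are nearly polynomial on each
line but far from every polynomial. Building on \cite{K}, they represent
almost affine functions on a simplex by indicators of Banach lattices, and
rescale them by taking Calder\'on products with $\ell_2$. Our lattices are
also such products; they nearly satisfy the parallelogram law
and yet are far from Euclidean (Proposition \ref{exist}). This is what allows
us to add one summand after another without losing control of $\lambda$.

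An idea which also appears in \cite{BK} is to linearize a quadratic problem by
passing to covariance matrices. Our extension theorem for Hilbert couples,
Theorem \ref{couple}, is proved by applying this idea to the extremal vectors
of a best extension; compare Proposition 3.2 and the proof of Theorem 4.5 in
\cite{BK}. The use of $\ell_2$-sums whose later summands are almost Euclidean
in small dimensions goes back to Johnson \cite{J}. Other sources are indicated
where they are used.
\smallskip

{\bf A conjecture.} The candidate proposed in \cite{CFM} for Problem (I) is
the 2-convexified Tsirelson space. We conjecture that it too is a UFO, but we
do not prove this. Our argument needs the function $g$ of Definition
\ref{adm} to be large in terms of $D$, and this fails for long initial
segments of its basis.

\section{Preliminary results}

We write $|\cdot|$ for a Euclidean norm and for the corresponding operator
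norm. The notation $a\lesssim b$ means that $a\le Cb$ with an {\it absolute}
constant $C$, and $a\approx b$ means that $a\lesssim b\lesssim a$. Products and
powers of vectors in $\R^n$ are taken coordinatewise. Intervals are intervals
of integers. For $B\subset[1,n]$, the symbol $\one_B$ denotes both the
characteristic function and the coordinate projection, and
$\one=\one_{[1,n]}$.
\smallskip

{\bf Two elementary lemmas.}

\begin{Lem}\label{approx}
(a) Let $E$ be a subspace of $Z$ and $0\le\epsilon<1$. Suppose that for every
$S:E\to Z$ there is an operator $T$ on $Z$ with $\|T\|\le\lambda\|S\|$ and
$\|T|_E-S\|\le\epsilon\|S\|$. Then every $S:E\to Z$ has an extension of norm at
most $\lambda(1-\epsilon)^{-1}\|S\|$.

(b) Suppose that a reflexive space $Z$ is the closure of the union of an
increasing sequence of $1$-complemented $\lambda$-extensible subspaces $Z_r$.
Then $Z$ is $\lambda$-extensible.
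\end{Lem}

\begin{proof} For (a), apply the hypothesis to the successive errors and sum
the series. For (b) we may assume that $\dim E<\infty$. Norm-one projections
$\pi_r$ onto $Z_r$ converge strongly to the identity. For large $r$, extend
$\pi_rS(\pi_r|_E)^{-1}$ to an operator $T_r$ on $Z_r$, and take a weak operator
cluster point of $(T_r\pi_r)$.
\end{proof}

Let $(\Delta_k)$ be a finite sequence of mutually orthogonal projections on a
Hilbert space, with sum $I$. An operator $R$ is {\it tridiagonal} if
$\Delta_kR\Delta_l=0$ whenever $|k-l|>1$.

\begin{Lem}\label{tri} If $R$ is tridiagonal and
$\Phi=\sum\varphi(k)\Delta_k$, then
$$|\Phi R-R\Phi|\le2|R|\max_k|\varphi(k+1)-\varphi(k)|.$$
\end{Lem}

\begin{proof} Put $c_k=\varphi(k+1)-\varphi(k)$. The commutator equals
$\sum c_k\Delta_{k+1}R\Delta_k-\sum c_k\Delta_kR\Delta_{k+1}$. In each sum the
terms have orthogonal initial spaces and orthogonal ranges.
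\end{proof}

{\bf An extension theorem for Hilbert couples.} Let $\Lambda$ be a positive
definite operator on a finite-dimensional Hilbert space $H$, and put
$|x|_\Lambda^2=\langle\Lambda x,x\rangle$. The quadratic $K$-functional is
$$K(t,x):=\min_{x=x_0+x_1}\big(|x_0|^2+t|x_1|_\Lambda^2\big)
=\langle t\Lambda(I+t\Lambda)^{-1}x,x\rangle,\qquad t>0.$$
The minimum is attained exactly when $x_0=t\Lambda x_1$. For $\dim E=1$ the
next theorem is due to Ameur \cite{Am}, who sharpened a result of Sedaev
\cite{S}.

\begin{Thm}\label{couple} Let $E$ be a subspace of $H$. Suppose that
$S:E\to H$ is linear and $K(t,Sx)\le K(t,x)$ for all $x\in E$ and $t>0$. Then
$S$ has an extension $T:H\to H$ which is a contraction for both $|\cdot|$ and
$|\cdot|_\Lambda$.
\end{Thm}

\begin{proof} Letting $t\to\infty$ and $t\to0$, we see that $S$ is a
contraction for both norms. Choose an extension $T$ for which the larger of
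the two operator norms, say $\lambda$, is minimal, and suppose that
$\lambda>1$. The sets
$$H_0=\{u:|Tu|=\lambda|u|\},\qquad H_1=\{v:|Tv|_\Lambda=\lambda|v|_\Lambda\}$$
are kernels of positive semidefinite forms, hence linear subspaces.

On the space of operators $R$ vanishing on $E$, consider the functionals
$\langle Ru,Tu\rangle$ with $u\in H_0$, $|u|=1$, and
$\langle Rv,\Lambda Tv\rangle$ with $v\in H_1$, $|v|_\Lambda=1$. They form a
compact set whose convex hull contains $0$. Indeed, otherwise they would all
be negative at some $R$, and $T+\epsilon R$ would be a better extension for
small $\epsilon>0$. Hence there are finitely many $u_i\in H_0$ and
$v_i\in H_1$, not all zero, such that
$$\sum\langle Ru_i,Tu_i\rangle+\sum\langle Rv_i,\Lambda Tv_i\rangle=0
\qquad\text{whenever }R|_E=0.$$
For $z\in H$ put
$$x_0=\sum\langle z,Tu_i\rangle u_i\in H_0,\qquad
x_1=\sum\langle z,\Lambda Tv_i\rangle v_i\in H_1.$$
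Taking $R=\langle\cdot,f\rangle z$ with $f\perp E$, we find that
$x:=x_0+x_1\in E$. Moreover $Tx_0=V_0z$ and $\Lambda Tx_1=V_1z$, where $V_0$
and $V_1$ are the covariance matrices
$$V_0=\sum Tu_i\otimes Tu_i,\qquad V_1=\sum\Lambda Tv_i\otimes\Lambda Tv_i.$$
They are positive semidefinite, and $V:=V_0+V_1\ne0$. Choose $z$ to maximize
$\langle V_0z,z\rangle/\langle Vz,z\rangle$ on $\ran V\setminus\{0\}$. Then
$Vz\neq0$ and $V_0z=sVz$ for some $0\le s\le1$.

If $s=1$, then $x_1=0$, so $x$ is a nonzero element of $E\cap H_0$. This is
impossible because $S$ is a contraction. The case $s=0$ is excluded in the
same way. If $0<s<1$, then $Tx_0=t\Lambda Tx_1$ with $t=s/(1-s)$, and so
$$K(t,Sx)=|Tx_0|^2+t|Tx_1|_\Lambda^2
=\lambda^2\big(|x_0|^2+t|x_1|_\Lambda^2\big)>K(t,x).$$
This contradiction shows that $\lambda\le1$.
\end{proof}

{\bf Lattices defined by weights.} A {\it weight} is a nonnegative vector.
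Let $N$ be a lattice norm on $\R^n$ with $N(e_i)=1$ for all $i$, and put
$\delta(B)=N(\one_B)$. We define two lattices $X_+(N)$ and $X_-(N)$ by
\begin{equation}\label{pm}
\|x\|_+^2=\max_{N(w)\le1}\sum_iw_ix_i^2,\qquad
\|x\|_-^2=\min_{N(w)\le1}\sum_i\frac{x_i^2}{w_i},
\end{equation}
where $w$ runs over weights and $0/0=0$. These norms are dual to each other,
as one sees by applying the minimax theorem to
$2\langle x,y\rangle-\sum w_ix_i^2$. We have $\|x\|_+^2=N^*(x^2)$, where $N^*$
is the dual norm of $N$, and hence
\begin{equation}\label{Nw}
N(w)=\max\Big\{\sum_iw_ix_i^2:\|x\|_+\le1\Big\}.
\end{equation}
In particular
\begin{equation}\label{delta}
\|\one_B:X_+(N)\to\ell_2^n\|^2=\|\one_B:\ell_2^n\to X_-(N)\|^2=\delta(B).
\end{equation}
Also $\|x\|_+\le|x|\le\|x\|_-$. The letter $\sigma$ will stand for either sign,
or for $\pm1$. For a finite family of vectors we write
$$\|(y_l)_l\|_\sigma:=\Big\|\Big(\sum_ly_l^2\Big)^{1/2}\Big\|_\sigma.$$

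\begin{Lem}\label{sup} Let $Z_1,\dots,Z_L\subset[1,n]$. Suppose that
$N(\bigvee_lw_l)\le\kappa\max_lN(w_l)$ whenever each $w_l$ is a weight
supported in $Z_l$. If each $y_l$ is supported in $Z_l$, then
$\|(y_l)_l\|_\sigma^2$ and $\sum_l\|y_l\|_\sigma^2$ differ by a factor of at
most $\kappa$.
\end{Lem}

\begin{proof} By (\ref{pm}), $\|(y_l)\|_+^2\le\sum\|y_l\|_+^2$ and
$\|(y_l)\|_-^2\ge\sum\|y_l\|_-^2$. For the reverse estimates, take an optimal
weight $w_l$ for $y_l$ supported in $Z_l$, and use the weight
$\kappa^{-1}\bigvee_lw_l$.
\end{proof}

\begin{Def}\label{adm} Let $D\ge2$ and let $g:\mathbb N\to\mathbb N$ satisfy
$g(k)\ge3k$. The norm $N$ is {\em $(D,g)$-admissible} if the following hold.
\begin{itemize}
\item[(A1)] $N(\one)\le D$.
\item[(A2)] $N(w_1\vee\dots\vee w_L)\le2\max_lN(w_l)$ whenever the weights
$w_l$ are supported in $[k,n]$ and $L\le g(k)$.
\item[(A3)] If $J_1,\dots,J_r$ are disjoint intervals, $k_i\in J_i$, and $w$ is
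supported in $\bigcup J_i$, then $N(w)$ and
$N(\sum_iN(\one_{J_i}w)e_{k_i})$ differ by a factor of at most $2$.
\end{itemize}
\end{Def}

Examples come from Tsirelson's space $\Ts$, in the form given by Figiel and
Johnson \cite{FJ}. It is reflexive, and its unit vector basis $(t_i)$ is
normalized and $1$-unconditional. We need two further facts, both of which can
also be found in \cite{CS}.
\begin{itemize}
\item[(T1)] (Casazza and Odell \cite{CO}.) If $x_1,\dots,x_L$ have disjoint
supports in $(L,\infty)$, then $\|\sum x_l\|_\Ts\approx\sum\|x_l\|_\Ts$.
\item[(T2)] (Casazza, Johnson and Tzafriri \cite{CJT}.) If $(J_i)$ are
disjoint finite intervals, $k_i\in J_i$, and $x$ is supported in
$\bigcup J_i$, then
$\|x\|_\Ts\approx\big\|\sum_i\|\one_{J_i}x\|_\Ts\,t_{k_i}\big\|_\Ts$.
\end{itemize}

\begin{Prop}\label{exist} Fix $D$ and $g$. For every sufficiently large
integer $p$ there is a lattice norm $N^{(p)}$ on some $\R^n$, $p$-convex with
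constant one, such that:

(a) $N^{(p)}(\one)\ge D/2$;

(b) $N^{(p)}(u\vee v)\le\kappa_p\max(N^{(p)}(u),N^{(p)}(v))$ for all weights
$u,v$, where $\kappa_p\to1$ as $p\to\infty$;

(c) for every $n'\ge0$ the norm $\max(N^{(p)}(w),\|w'\|_\infty)$ on
$\R^n\oplus\R^{n'}$ is $(D,g)$-admissible.
\end{Prop}

\begin{proof} Choose integers $\nu(1)<\nu(2)<\cdots$ with $\nu(k)>g(k)$, and put
$$N^{(p)}(w)=\Big\|\sum_{i=1}^n|w_i|^p\,t^*_{\nu(i)}\Big\|_{\Ts^*}^{1/p}.$$
As $n$ increases, $N^{(p)}(\one)$ grows by steps of at most $1$. It is
unbounded, because $\Ts^*$ does not contain $c_0$. So we can choose $n$ with
$D/2\le N^{(p)}(\one)\le D$.

By duality (T2) holds in $\Ts^*$, and (T1) holds there with the sum of the
norms replaced by their maximum. A supremum of weights is a disjoint sum of
restrictions of these weights. Therefore $N^{(p)}$ satisfies (A2) and (A3) with
$2$ replaced by $\kappa_p=C^{1/p}$, where $C$ is absolute. This gives (b).

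The norm in (c) satisfies (A1), and satisfies (A2) with constant $\kappa_p$.
In (A3), at most one interval contains both $n$ and $n+1$. Treating this
interval separately by means of (b), we obtain (A3) with constant
$\kappa_p^2$. It remains to take $p$ so large that $\kappa_p^2\le2$.
\end{proof}

{\bf Remark.} The indicator of $N^{(p)}$, in the sense of \cite{K,BK}, is the
function $u\mapsto\sup\{\sum u_i\log_2w_i:N^{(p)}(w)\le1\}$ on the simplex. By
(b) it is within $\log_2\kappa_p$ of being affine on every segment. However, it
vanishes at the vertices and its minimum is $-\log_2N^{(p)}(\one)$. The lattice
$X_+(N^{(p)})$ is the Calder\'on product $Y^{1/p}(\ell_2^n)^{1-1/p}$, where $Y$
is a coordinate subspace of the 2-convexification of $\Ts$.
\smallskip

For the rest of this section $N$ is $(D,g)$-admissible. We assume that
$g(1)\ge D+1$, so that (A2) applies to any $\log_2D+2$ weights.

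\begin{Lem}\label{block} (a) With the notation of (A3), if $x$ is supported in
$\bigcup J_i$ then
$$\|x\|_\sigma\approx\Big\|\sum_i\|\one_{J_i}x\|_\sigma e_{k_i}\Big\|_\sigma.$$

(b) Let $Y$ be a subspace of $X_\sigma(N)$ which is supported in $[k,n]$ and
has dimension at most $d$, where $5^{5^d}\le g(k)$. Then there are operators
$R:X_\sigma(N)\to\ell_2^n$ and $R':\ell_2^n\to Y$ with $\|R\|\le1$,
$\|R'\|\le10$ and $R'Ry=y$ for $y\in Y$.
\end{Lem}

\begin{proof} (a) By duality we may take $\sigma=+$. By (\ref{Nw}), every
weight $w$ satisfies
$\sum_lw_lx_l^2\le\sum_iN(\one_{J_i}w)\|\one_{J_i}x\|_+^2$, and (A3) gives the
upper estimate. For the lower estimate, use the weights $\sum_iv_iw^{(i)}$,
where $w^{(i)}$ is an optimal weight for $\one_{J_i}x$ supported in $J_i$ and
$N(\sum v_ie_{k_i})\le1$.

(b) It suffices to find $R$ with $\|R\|\le1$ and $|Ry|\ge\|y\|_\sigma/10$ on
$Y$. Take a $\frac12$-net with at most $5^d$ points in the unit sphere of $Y$.

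If $\sigma=+$, choose optimal weights for these points, supported in $[k,n]$,
and let $w$ be half their supremum. Then $N(w)\le1$. So $Rx=w^{1/2}x$ defines a
contraction, and $|Ry|\ge(2^{-1/2}-\frac12)\|y\|_+\ge\|y\|_+/5$ on $Y$. This
used only $5^d\le g(k)$.

If $\sigma=-$, choose norming functionals for the points of the net, supported
in $[k,n]$. They span a subspace $Z$ of $X_+(N)$ of dimension at most $5^d$.
By the first case $Z$ is $5$-isomorphic to a Euclidean space. Let $R$ be the
restriction map $X_-(N)\to Z^*$, followed by a suitable embedding of $Z^*$ in
$\ell_2^n$.
\end{proof}

{\bf Levels and zones.} Let $A$ be a nonempty subset of $[1,n]$, and let $m$ be
the integer with $2^{m-1}\le\delta(A)<2^m$. Thus $m\le\log_2D+1$. We define
partitions $\cP_0,\dots,\cP_{m+1}$ of $A$ into successive sets. The partition
$\cP_0$ consists of the singletons. To obtain $\cP_{j+1}$, merge the members of
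$\cP_j$ from left to right, closing a group as soon as its union $\tau$
satisfies $\delta(\tau)\ge2^{j+1}$. Whatever is left forms the last group.

By induction $\delta(\tau)<2^{j+1}$ for every $\tau\in\cP_j$, and
$\delta(\tau)\ge2^j$ for every $\tau\in\cP_j$ except perhaps the last. Also
$\cP_m=\cP_{m+1}=\{A\}$. For $i\le j$ and $\tau\in\cP_j$, let $\tau^{(i)}$ be the
set of the maxima of those members of $\cP_i$ which lie in $\tau$.

For a weight $w$ and a vector $a$ in $\R^A$ put
$$N_j(w)=N\Big(\sum_{\tau\in\cP_j}(\max_\tau w)\,e_{\max\tau}\Big),\qquad
\|a\|_{\sigma,j}=\Big\|\sum_{\tau\in\cP_j}|\one_\tau a|\,e_{\max\tau}\Big\|_\sigma.$$
Then $\|\cdot\|_{\sigma,j}$ is the norm of $X_\sigma(N_j)$. Note that
$\|a\|_{\sigma,0}=\|a\|_\sigma$ and $\|a\|_{\sigma,m}=|a|$.

\begin{Lem}\label{levels} Let $0\le i\le j\le m+1$. Then
$\delta(\tau^{(i)})\lesssim2^{j-i}$ for $\tau\in\cP_j$, and
$$N_j(w)\lesssim N_i(w)\lesssim2^{j-i}N_j(w).$$
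Consequently
$$\|a\|_{+,i}^2\lesssim\|a\|_{+,j}^2\lesssim2^{j-i}\|a\|_{+,i}^2,\qquad
\|a\|_{-,j}^2\lesssim\|a\|_{-,i}^2\lesssim2^{j-i}\|a\|_{-,j}^2.$$
\end{Lem}

\begin{proof} Let $\rho$ run over the members of $\cP_i$ in $\tau$. By (A3),
$N(\sum_\rho\delta(\rho)e_{\max\rho})\le2\delta(\tau)<2^{j+2}$. All but at most
one of the coefficients are at least $2^i$, so
$\delta(\tau^{(i)})\le2^{j-i+2}+1$.

Now restrict the vector which defines $N_i(w)$ to $\tau$. The $N$-norm of the
restriction lies between $\max_\tau w$ and $\delta(\tau^{(i)})\max_\tau w$.
Another application of (A3) compares $N_i$ with $N_j$, and the last assertion
follows from (\ref{pm}).
\end{proof}

For $k\in A$ and $0\le j\le m$, let $c_j(k)$ be the maximum of the member of
$\cP_j$ which contains $k$. Put $c_{m+1}(k)=n+1$. The {\it zones}
$$Z_{k,j}=[c_j(k),c_{j+1}(k)),\qquad0\le j\le m,$$
some of which may be empty, partition $[k,n]$. For $\tau\in\cP_{j+1}$ let
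$I_{\tau,j}$ be the smallest interval containing $\tau$ and all $Z_{k,j}$ with
$k\in\tau$. If $j<m$ this is just $[\min\tau,\max\tau]$. So for each fixed $j$
the intervals $I_{\tau,j}$ are disjoint.

\begin{Lem}\label{zones} (a) Let $0\le j\le m$ and $\tau\in\cP_{j+1}$. If $w_k$
is a weight supported in $Z_{k,j}$ for each $k\in\tau$, then
$N(\bigvee_{k\in\tau}w_k)\lesssim\max_{k\in\tau}N(w_k)$.

(b) If $x_k$ is supported in $[k,n]$ for each $k\in A$, then
$$\|(x_k)_{k\in A}\|_\sigma^2\approx\sum_{j=0}^m
\Big\|\big(\|\one_{Z_{k,j}}x_k\|_\sigma\big)_{k\in A}\Big\|_{\sigma,j}^2.$$
\end{Lem}

\begin{proof} (a) Assume that $N(w_k)\le1$ for all $k$. Cut
$\bigcup_{k\in\tau}Z_{k,j}$ into intervals which begin at the points of
$\tau^{(j)}$. On the interval which begins at $c$, only the $w_k$ with $k\le c$
can be nonzero. By (A2) the restriction of $\bigvee w_k$ to this interval has
norm at most $2$. By (A3) and Lemma \ref{levels},
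$N(\bigvee w_k)\le4\delta(\tau^{(j)})\lesssim1$.

(b) Put $y_j=(\sum_k\one_{Z_{k,j}}x_k^2)^{1/2}$. By (A2) and Lemma \ref{sup},
$\|(x_k)\|_\sigma^2\approx\sum_j\|y_j\|_\sigma^2$. By (a) and Lemma \ref{sup},
$$\|\one_{I_{\tau,j}}y_j\|_\sigma^2\approx
\sum_{k\in\tau}\|\one_{Z_{k,j}}x_k\|_\sigma^2,\qquad\tau\in\cP_{j+1}.$$
Lemma \ref{block}(a) now gives the formula with $\|\cdot\|_{\sigma,j+1}$ in place
of $\|\cdot\|_{\sigma,j}$. These two norms are equivalent by Lemma \ref{levels}.
\end{proof}

\section{Uniformly convex extensible spaces}

Our first theorem answers Problem (I).

\begin{Thm}\label{main} There is a uniformly convex and uniformly smooth
Banach space $X$ with a $1$-unconditional basis, not isomorphic to a Hilbert
space, such that $X$ and $X^*$ are $\lambda$-extensible for some
$\lambda<\infty$.
\end{Thm}

We deduce it from the following finite-dimensional statement, whose proof
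occupies Sections 4 and 5.

\begin{Thm}\label{finite} There is an absolute constant $\lambda_0\ge1$ with the
following property. For every $D\ge2$ there is a function $g$ such that
$X_+(N)$ and $X_-(N)$ are $\lambda_0$-extensible whenever $N$ is
$(D,g)$-admissible.
\end{Thm}

We also need a way to add a summand at small cost. The partition of unity in
the next proof is the usual quasicentral approximate unit; cf.\ \cite{Ar}.

\begin{Lem}\label{glue} Let $G$ be a finite-dimensional space such that
$G\oplus_2\ell_2$ is $\lambda$-extensible. Let $(Y_p)$ be a sequence of
$\lambda$-extensible spaces whose ultraproduct along every free ultrafilter is
isometric to a Hilbert space. If $\lambda'>\lambda$, then $G\oplus_2Y_p$ is
$\lambda'$-extensible for all large $p$.
\end{Lem}

\begin{proof} Put $Z_p=G\oplus_2Y_p$, and choose $0<\epsilon<1$ with
$(\lambda+\epsilon)/(1-\epsilon)\le\lambda'$. Suppose that the conclusion fails.
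By Lemma \ref{approx}(a), for infinitely many $p$ there are a subspace
$E_p\subset Z_p$ and a norm-one operator $S_p:E_p\to Z_p$ such that no operator
$T_p$ on $Z_p$ satisfies
\begin{equation}\label{noT}
\|T_p\|\le\lambda+\epsilon,\qquad\|T_p|_{E_p}-S_p\|\le\epsilon.
\end{equation}
Take ultraproducts along a free ultrafilter on this set of indices. We obtain
a space $Z=G\oplus_2H$ with $H$ a Hilbert space, a subspace $E$, and a norm-one
operator $S:E\to Z$. The space $Z$ is a reflexive $\lambda$-UFO, so $S$ has an
extension $T'$ with $\|T'\|\le\lambda$. However, $T'$ need not be an
ultraproduct of operators, and we have to correct it.

Let $\pi_p$ be the natural projection of $Z_p$ onto $Y_p$. Extend
$\pi_pS_p|_{E_p\cap Y_p}$ to an operator on $Y_p$ of norm at most $\lambda$, and
let $T_p''$ be its composition with $\pi_p$. Then $T_p''|_{E_p}-S_p$ maps
$E_p\cap Y_p$ into $G$, so its rank is at most $2\dim G$. Hence the ultraproduct
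$T''$ satisfies $\|T''\|\le\lambda$, and $T''|_E-S$ has finite rank.

Choose an inner product on $G$. This gives $Z$ an equivalent Hilbert norm, in
which $G\perp H$. Let $L_0=G+\ran(T''|_E-S)$, and let $L_{i+1}$ be spanned by
$L_i$ and its images under $T'$, $T''$ and their adjoints. Fix a large integer
$M$. Let $\Delta_0,\dots,\Delta_M$ be the orthogonal projections onto
$$L_0,\quad L_1\ominus L_0,\quad\dots,\quad L_{M-1}\ominus L_{M-2},\quad
L_{M-1}^\perp.$$
Both $T'$ and $T''$ are tridiagonal. Put
$$\Phi=\sum_{i=0}^M\cos\frac{\pi i}{2M}\,\Delta_i,\qquad
\Psi=\sum_{i=0}^M\sin\frac{\pi i}{2M}\,\Delta_i,\qquad
T=\Phi T'\Phi+\Psi T''\Psi.$$
We have $\Phi^2+\Psi^2=I$, both operators leave $H$ invariant, and $\Phi=I$,
$\Psi=0$ on $G$. So, for the original norm, $z\mapsto(\Phi z,\Psi z)$ is an
isometry of $Z$ into $Z\oplus_2Z$, and $(y,z)\mapsto\Phi y+\Psi z$ is a
contraction. Therefore $\|T\|\le\lambda$.

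Since $\Psi$ vanishes on $L_0$, the operator $\Phi^2T'+\Psi^2T''$ extends $S$.
By Lemma \ref{tri} its distance from $T$ tends to zero as $M\to\infty$. Thus
$\|T|_E-S\|<\epsilon$ for large $M$.

Finally, $\Phi$ and $I-\Psi$ have finite rank, and hence so does $T-T''$. As $Z$
is reflexive, $Z^*$ is the ultraproduct of the spaces $Z_p^*$
\cite[Section 7]{H}. So every finite-rank operator on $Z$ is an ultraproduct
of operators. Consequently $T$ is the ultraproduct of some operators $T_p$, and
(\ref{noT}) holds on a set in the ultrafilter. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Put $\lambda_r=\lambda_0+1-2^{-r}$. We
choose inductively lattice norms $N^r$ with $N^r(\one)\ge r$ so that, with
$F_r=X_+(N^r)$, the space
$$(F_1\oplus\dots\oplus F_r\oplus\ell_2)_2$$
and its dual are $\lambda_r$-extensible. For $r=0$ there is nothing to choose.

At step $r$ take $D=2r$, take $g$ from Theorem \ref{finite}, and let $N^{(p)}$
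be given by Proposition \ref{exist}. The lattices associated with the norm in
part (c) of that proposition are $X_\sigma(N^{(p)})\oplus_2\ell_2^{n'}$. By
Theorem \ref{finite} and Lemma \ref{approx}(b), the spaces
$Y_p=X_\sigma(N^{(p)})\oplus_2\ell_2$ are $\lambda_0$-extensible. By part (b),
Lemma \ref{sup} and the identity $(x+y)^2+(x-y)^2=2x^2+2y^2$, they satisfy the
parallelogram law up to a factor $\kappa_p^2$. Their ultraproducts are therefore
Hilbert spaces. We apply Lemma \ref{glue} for both signs and take $N^r=N^{(p)}$
with $p\ge2$ large enough.

Let $X=(\sum_r\oplus F_r)_2$. By Lemma \ref{approx}(b), $X$ and $X^*$ are
$(\lambda_0+1)$-extensible. Each $N^r$ is 2-convex with constant one, so its dual
norm is 2-concave with constant one. Hence each $F_r$, and therefore $X$, is
2-convex and 4-concave with constants one. Such a lattice is uniformly convex
and uniformly smooth \cite[Theorem 1.f.1]{LT2}.

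The natural basis of $X$ is normalized and $1$-unconditional. If $X$ were
isomorphic to a Hilbert space, this basis would be equivalent to the unit
vector basis of $\ell_2$. But by (\ref{delta}) the formal identity from $F_r$
to $\ell_2$ has norm at least $\sqrt r$.
\end{proof}

We keep the notation of this proof. One basis vector from each $F_r$ spans a
$1$-complemented isometric copy of $\ell_2$ in $X$, so $X\simeq X\oplus\ell_2$.
The next theorem answers Problem (II). Its proof uses a graph subspace, as in
\cite{LT1}.

\begin{Thm}\label{product} The product of the B-UFO spaces $X$ and $X^*$ is not
a UFO.
\end{Thm}

\begin{proof} Suppose that $X\oplus_2X^*$ is a $\mu$-UFO. It contains a
$1$-complemented copy of $\ell_2$, so operators from its finite-dimensional
subspaces into Euclidean spaces extend with constant $\mu$. Let $n=\dim F_r$
and $s=2\mu$, and consider
$$E=\{(sx,s^{-1}x):x\in\R^n\}\subset F_r\oplus_2F_r^*.$$
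Since $|x|^2\le\|x\|_+\|x\|_-\le s^2\|x\|_+^2+s^{-2}\|x\|_-^2$, the map
$(sx,s^{-1}x)\mapsto x$ is a contraction from $E$ to $\ell_2^n$. Extend it to
$F_r\oplus_2F_r^*$ with norm at most $\mu$. After averaging over changes of
sign, the extension has the form $(x,y)\mapsto ax+by$ with $a,b\in\R^n$.

Now $sa_i+s^{-1}b_i=1$ and $|b_i|\le\mu$, so $a_i\ge1/(4\mu)$ for all $i$. By
(\ref{Nw}), $N^r(a^2)\le\mu^2$. Hence $r\le N^r(\one)\le16\mu^4$, which is false
for large $r$.
\end{proof}

A separable space is {\it automorphic} if every isomorphism between two of its
subspaces of infinite codimension extends to an automorphism; see \cite{CFM}.
Our spaces show that this does not follow from extensibility, even for
separable reflexive spaces.

\begin{Prop} The spaces $X$ and $X^*$ are isomorphic to their squares, and
neither is automorphic.
\end{Prop}

\begin{proof} Let $n=\dim F_r$, let $l$ be the integer part of $n/2$, and let
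$F_r'$ be the span of $e_1,\dots,e_l$ in $F_r$. Since $g(k)\ge3k$, (A2) and
(\ref{delta}) show that the norm of $F_r$ is $\sqrt2$-equivalent to the
Euclidean norm on each interval $[k,4k)\cap[1,n]$.

Each of the maps $e_i\mapsto e_{2i}$ and $e_i\mapsto e_{2i-1}$ carries
$[2^s,2^{s+1})$ into $[2^s,2^{s+2})$. Treating even and odd $s$ separately and
using Lemma \ref{block}(a), we see that both maps are isomorphic embeddings of
$F_r'$, with absolute constants. Thus, uniformly in $r$,
$$F_r\simeq F_r'\oplus\ell_2^{n-l}\qquad\text{and}\qquad
F_r\simeq F_r'\oplus F_r'\oplus\ell_2^{n-2l}.$$
With $X'=(\sum\oplus F_r')_2$ we get $X\simeq X'\oplus\ell_2$ and
$X\simeq X'\oplus X'\oplus\ell_2$, and so $X\simeq X\oplus X$.

It follows that $X$ contains two copies of itself whose quotients are
isomorphic to $\ell_2$ and to $X$ respectively. No automorphism maps one onto
the other. Taking duals in $X\simeq X\oplus\ell_2\simeq X\oplus X$ gives the
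same conclusions for $X^*$.
\end{proof}

\section{Extension on admissible lattices}

In this section and the next, $N$ is a $(D,g)$-admissible norm on $\R^n$,
$F=X_\sigma(N)$, and $\|\cdot\|$ is the norm of $F$. Each use of (A2) puts a lower
bound on some $g(k)$. These bounds never depend on $n$ or $N$, and we take $g$
to satisfy all of them. The constants implied by $\lesssim$ remain absolute.

Theorem \ref{finite} rests on two statements. The first, which is proved in
Section 5, deals with diagonal operators.

\begin{Thm}\label{diag} Let $h:\mathbb N\to\mathbb N$, and suppose that $g$ is
large enough in terms of $D$ and $h$. Let $A_0\subset[1,n]$. For $k\in A_0$ let
$E_k$ be a subspace of $F$ with $\dim E_k\le h(k)$, and let $S_k:E_k\to F$ be
linear. Suppose that $E_k$ and $S_kE_k$ are supported in $[k,n]$, and that
$$\|(S_kx_k)_k\|\le\|(x_k)_k\|\qquad\text{for all }x_k\in E_k.$$
Then there are extensions $T_k:F\to F$ of the operators $S_k$ such that
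$$\|(T_kx_k)_k\|\lesssim\|(x_k)_k\|\qquad\text{for all }x_k\in F.$$
\end{Thm}

The second provides an unconditional decomposition adapted to given operators.

\begin{Prop}\label{decomp} There is a function $d$, depending only on $D$, such
that the following holds if $g$ is large enough in terms of $D$. For any two
operators $P_1,P_2$ on $\R^n$ there are mutually orthogonal projections
$\Delta_1,\dots,\Delta_n$ on $\ell_2^n$, with sum $I$, such that:

(a) $\ran\Delta_k$ is supported in $[k,n]$, and $\Delta_1+\dots+\Delta_k$ has rank
at most $d(k)$;

(b) $P_1$ and $P_2$ are tridiagonal;

(c) if $|\epsilon_k|\le1$ for all $k$, then $\sum\epsilon_k\Delta_k$ has norm
$\lesssim1$ on both $X_+(N)$ and $X_-(N)$.
\end{Prop}

We first show how these two statements combine.

\begin{proof}[Proof of Theorem \ref{finite}] Let $E\subset F$ and let
$S:E\to F$ have norm one. Let $P$ be the orthogonal projection onto $E$, and
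apply Proposition \ref{decomp} to $P$ and $SP$. Write
$\Delta_J=\sum_{k\in J}\Delta_k$. For disjoint sets $J_\nu$ we have
\begin{equation}\label{square}
\|(\Delta_{J_\nu}x)_\nu\|\lesssim\|x\|,\qquad
\Big\|\sum_\nu\Delta_{J_\nu}y_\nu\Big\|\lesssim\|(y_\nu)_\nu\|.
\end{equation}
The first inequality follows from (c) and Khintchine's inequality, applied in
each coordinate. It holds for both signs $\sigma$, and the second follows by
duality.

Let $L$ be an integer, to be chosen in terms of $D$. For $\nu\in\mathbb Z$ put
$$\Phi_\nu=\sum_k\Big(1-\frac{|k-\nu L|}{L}\Big)_+\Delta_k,\qquad
J_\nu=[(\nu-1)L,(\nu+1)L]\cap[1,n],$$
and discard those $\nu$ for which $J_\nu$ is empty. Then $\sum\Phi_\nu=I$. Let
$E_\nu=\ran P\Phi_\nu\subset E$. By (b), both $E_\nu$ and
$SE_\nu=\ran SP\Phi_\nu$ lie in $\ran\Delta_{J_\nu}$. If $k=\min J_\nu$, they are
supported in $[k,n]$ and have dimension at most $h(k):=d(k+2L)$.

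Fix $i\in\{0,1,2\}$ and let $\nu$ run over the residue class of $i$ modulo $3$.
The sets $J_\nu$ are then disjoint. For $x_\nu\in E_\nu$, (\ref{square}) gives
$$\|(Sx_\nu)_\nu\|\lesssim\Big\|S\sum x_\nu\Big\|\le\Big\|\sum x_\nu\Big\|
\lesssim\|(x_\nu)_\nu\|.$$
We apply Theorem \ref{diag} to an absolute multiple of these operators,
indexing $E_\nu$ by $\min J_\nu$. We obtain extensions $T_\nu$ of $S|_{E_\nu}$.
By (\ref{square}), the operator
$$T^{(i)}=\sum_{\nu\equiv i}\Delta_{J_\nu}T_\nu\Delta_{J_\nu}$$
has norm $\lesssim1$. It agrees with $S$ on $E_\nu$ for every $\nu\equiv i$.

Put $\Psi_i=\sum_{\nu\equiv i}\Phi_\nu$ and $T=\sum_iT^{(i)}\Psi_i$. By (c),
$\|T\|\lesssim1$. If $x\in E$, then
$Sx=\sum_iSP\Psi_ix=\sum_iT^{(i)}P\Psi_ix$, and hence
$$Tx-Sx=\sum_{i=0}^2T^{(i)}(\Psi_iP-P\Psi_i)x.$$
By Lemma \ref{tri}, $|\Psi_iP-P\Psi_i|\le2/L$. The norm of $F$ is
$\sqrt D$-equivalent to the Euclidean norm, so $\|T|_E-S\|\le C\sqrt D/L$ with
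an absolute constant $C$. We choose $L\ge2C\sqrt D$. This determines $h$, and
then $g$, in terms of $D$. Lemma \ref{approx}(a) finishes the proof.
\end{proof}

It remains, in this section, to prove Proposition \ref{decomp}. We use the
levels and zones of the set $A=[1,n]$. The main step is to enlarge a given
subspace so that its orthogonal projection is almost local.

\begin{Lem}\label{local} Let $1\le k\le n$ and $0<\gamma<1$, and let
$Y\subset\R^n$ be a subspace of dimension at most $r$. Suppose that $g(k)$ is
large enough in terms of $r$, $\gamma$ and $D$. Then there is an orthogonal
projection $Q$, with $\ran Q\supset Y$ and rank at most $k+(m+1)^2r$, which has
the following property. For every $B\subset[1,n]$ there are sets
$B_{k,j}\subset Z_{k,j}$, $0\le j\le m$, such that
$$\delta(B_{k,j})\le4\delta(B\cap Z_{k,j}),$$
and $|\one_BQ\one_G|\le\gamma$ for every set $G$ disjoint from
$B\cup\bigcup_jB_{k,j}$.
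\end{Lem}

\begin{proof} Let $P_Y$ be the orthogonal projection onto $Y$. The measure
$\mu(B)=\operatorname{tr}(\one_BP_Y)$ has total mass at most $r$. Put
$\beta=\gamma^2/(m+2)^2$.

In each zone $Z=Z_{k,j}$ we construct sets
$\emptyset=U_{-1}\subset U_0\subset\dots\subset U_m=Z$ such that, for $s\ge0$,
\begin{equation}\label{U}
\delta(U_s)\le2^{s+1},\qquad
\mu(V\setminus U_s)\le\beta^2\ \text{ if }V\subset Z\text{ and }\delta(V)\le2^s.
\end{equation}
For $s<m$, start from $U_{s-1}$ and adjoin sets $V$ which violate the second
condition, one at a time, until there are none. Altogether at most $r/\beta^2$
sets are adjoined, so (A2) gives the first condition. For $s=m$ both
conditions are clear.

The sets $\Omega=U_s\setminus U_{s-1}$, taken over all $s$ and all zones,
partition $[k,n]$ into at most $(m+1)^2$ parts. Let $Q_\Omega$ be the spectral
projection of $\one_\Omega P_Y\one_\Omega$ for the eigenvalues $\ge\beta$. Its
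rank is at most $r$, and
$$Q_\Omega\le\beta^{-1}\one_\Omega P_Y\one_\Omega,\qquad
|(\one_\Omega-Q_\Omega)P_Y|^2\le\beta.$$
Hence the projection $Q'=\one_{[1,k)}+\sum_\Omega Q_\Omega$ satisfies
\begin{equation}\label{near}
|(I-Q')P_Y|\le(m+1)\sqrt\beta<1.
\end{equation}

Now let $B$ be given, and consider the zone $Z=Z_{k,j}$. If $B\cap Z$ is empty,
put $B_{k,j}=\emptyset$. Otherwise put $B_{k,j}=U_s$, where $s\ge0$ is the least
integer with $\delta(B\cap Z)\le2^s$. Then
$\delta(B_{k,j})\le4\delta(B\cap Z)$. Let $\Omega$ be one of the parts of $Z$. If
$\Omega\subset B_{k,j}$, then $Q_\Omega\one_G=0$. If not, then $\Omega$ is
disjoint from $B_{k,j}$, and by (\ref{U})
$$|\one_BQ_\Omega|^2=|\one_BQ_\Omega\one_B|\le\beta^{-1}\mu(B\cap\Omega)\le\beta.$$
The operator $\one_BQ'\one_G$ is block diagonal and vanishes on the coordinates
in $[1,k)$. It follows that $|\one_BQ'\one_G|\le\sqrt\beta$.

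Finally let $Q$ be the orthogonal projection onto
$Y\oplus(\ran Q'\cap Y^\perp)$. We have an orthogonal decomposition
$\ran Q'=Q'Y\oplus(\ran Q'\cap Y^\perp)$, so $Q-Q'=P_Y-P_{Q'Y}$. By
(\ref{near}) the spaces $Y$ and $Q'Y$ have the same dimension. Thus $Q$ and $Q'$
have the same rank, and
$$|Q-Q'|=|(I-P_{Q'Y})P_Y|\le(m+1)\sqrt\beta.$$
Hence $|\one_BQ\one_G|\le(m+2)\sqrt\beta=\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decomp}] Put $Q_0=0$. Given $Q_{k-1}$,
let $Y$ be spanned by $e_k$, by $\ran Q_{k-1}$, and by the images of
$\ran Q_{k-1}$ under $P_1$, $P_2$ and their adjoints. Let $Q_k$ be given by
Lemma \ref{local} with $\gamma=2^{-k-1}D^{-1/2}$. Its rank is at most $d(k)$,
where
$$d(0)=0,\qquad d(k)=k+(D+1)^2(5d(k-1)+1).$$
In particular the condition on $g(k)$ depends only on $k$ and $D$. The
projections $Q_k$ increase, and $\ran Q_k$ contains $e_1,\dots,e_k$. So the
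differences $\Delta_k=Q_k-Q_{k-1}$ have sum $I$ and satisfy (a) and (b).

To prove (c), let
$W=\sum\epsilon_k\Delta_k=\sum(\epsilon_k-\epsilon_{k+1})Q_k$, where
$\epsilon_{n+1}=0$. It is self-adjoint, so it suffices to bound it on $X_+(N)$.
For $B\subset[1,n]$ put $B'=B\cup\bigcup_{k,j}B_{k,j}$. Then
$|\one_BW(I-\one_{B'})|\le D^{-1/2}$. Since $|W|\le1$ and
$|x|^2\le D\|x\|_+^2$, we obtain
\begin{equation}\label{BW}
|\one_BWx|^2\le2|\one_{B'}x|^2+2\|x\|_+^2.
\end{equation}

We claim that $\delta(B')\lesssim\delta(B)$. Fix $j$. For $\tau\in\cP_{j+1}$, Lemma
\ref{zones}(a) gives
$$\delta\Big(I_{\tau,j}\cap\bigcup_kB_{k,j}\Big)
=\delta\Big(\bigcup_{k\in\tau}B_{k,j}\Big)\lesssim\delta(I_{\tau,j}\cap B).$$
Two applications of (A3) give $\delta(\bigcup_kB_{k,j})\lesssim\delta(B)$. The
claim now follows from (A2).

Let $w$ be a weight with $N(w)\le1$, and put $B_s=\{i:w_i>2^{-s-1}\}$ for
$0\le s\le m$. Then $\delta(B_s)\le2^{s+1}$ and
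$w\le\sum_s2^{-s}\one_{B_s}+2^{-m}\one$. The weight
$$w'=\sum_s2^{-s}\one_{B_s'}\le2\bigvee_s2^{-s}\one_{B_s'}$$
satisfies $N(w')\lesssim1$, by the claim and (A2). Using (\ref{BW}) and
$|Wx|^2\le|x|^2\le2^m\|x\|_+^2$, we conclude that
$$\sum_iw_i(Wx)_i^2\lesssim\sum_iw_i'x_i^2+\|x\|_+^2\lesssim\|x\|_+^2.$$
This proves (c).
\end{proof}

\section{Diagonal operators}

We now prove Theorem \ref{diag}, keeping its notation and hypotheses. It is a
consequence of the following halving step.

\begin{Prop}\label{halve} Every nonempty $A\subset A_0$ has a subset $A'$ with
$\delta(A')\le\frac12\delta(A)$ such that the conclusion of Theorem \ref{diag}
holds for the family $(S_k)_{k\in A\setminus A'}$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{diag}] Put $A_{i+1}=A_i'$ as long as $A_i$
is nonempty. A nonempty set has $\delta\ge1$, so the process ends after at most
$\log_2D+1$ steps. For $k\in A_i\setminus A_{i+1}$ take the extension $T_k$
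obtained from $A_i$. By (A2) and Lemma \ref{sup},
$$\|(x_k)_{k\in A_0}\|^2\approx\sum_i\|(x_k)_{k\in A_i\setminus A_{i+1}}\|^2$$
for all $x_k\in F$. Thus the estimates for the separate steps combine with the
loss of only an absolute factor.
\end{proof}

For the proof of the proposition we fix $A$ and use its levels and zones. Let
$H$ be the Hilbert space of all $\xi=(\xi_0,\dots,\xi_m)$ with
$\xi_j\in\ell_2^n$. Let $\Lambda$ be the operator which multiplies $\xi_j$ by
$2^{\sigma j}$. Then
\begin{equation}\label{Kt}
K(t,\xi)\approx\sum_{j=0}^m\min(1,t2^{\sigma j})|\xi_j|^2.
\end{equation}
For a family $(\xi_k)_{k\in A}$ in $H$, with components $\xi_{k,j}$, put
$$\tn{(\xi_k)}^2=\sum_{j=0}^m\big\|(|\xi_{k,j}|)_{k\in A}\big\|_{\sigma,j}^2.$$

We need two lemmas. The first says that operators on the couple act boundedly
for this norm. It uses the familiar fact that quasiconcave weights
interpolate; cf.\ \cite{P}.

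\begin{Lem}\label{mult} Let $U_k$, $k\in A$, be operators on $H$ which are
contractions for both $|\cdot|$ and $|\cdot|_\Lambda$. Then
$\tn{(U_k\xi_k)}\lesssim\tn{(\xi_k)}$.
\end{Lem}

\begin{proof} Changing $\sigma$ replaces $\tn\cdot$ and $|\cdot|_\Lambda$ by their
dual norms. Passing to adjoints, we may therefore assume that $\sigma=+$.

Let $w_0,\dots,w_m$ be weights on $A$ with $N_j(w_j)\le1$. Put
$$\varphi_k(s)=\max_{0\le i\le m}w_i(k)\min(1,2^{-i}s),\qquad
v_j(k)=\varphi_k(2^j)\ge w_j(k).$$
By Lemma \ref{levels}, $N_j(\min(1,2^{j-i})w_i)\lesssim1$ for all $i$ and $j$.
Hence $N_j(v_j)\lesssim1$ by (A2).

The function $\varphi_k$ is nondecreasing and $\varphi_k(s)/s$ is nonincreasing.
So $\varphi_k$ is within a factor $2$ of its least concave majorant on
$[0,\infty)$. This majorant is piecewise linear, vanishes at $0$ and is
eventually constant. It is therefore a nonnegative combination of functions
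$\min(1,ts)$. Since $K(t,U_k\xi)\le K(t,\xi)$ for all $t$, (\ref{Kt}) gives
$$\sum_jv_j(k)|(U_k\xi_k)_j|^2\lesssim\sum_jv_j(k)|\xi_{k,j}|^2.$$
Summing over $k$, we get
$\sum_{j,k}w_j(k)|(U_k\xi_k)_j|^2\lesssim\tn{(\xi_k)}^2$. Now take the supremum
over $w_0,\dots,w_m$.
\end{proof}

The second lemma shows that a large subset of $A$ detects each of the weights
$$\omega_J(j)=\min(1,2^{\sigma(j-J)}),\qquad0\le J\le m.$$

\begin{Lem}\label{test} Let $B\subset A$ with $\delta(B)\ge\frac14\delta(A)$, and
let $0\le J\le m$. Then there is a vector $a$ supported in $B$ such that
$\|a\|_{\sigma,j}^2\approx\omega_J(j)$ for $0\le j\le m$.
\end{Lem}

\begin{proof} We have $\delta(B)\gtrsim2^m$. Suppose first that $\sigma=+$. By (A3)
and Lemma \ref{levels},
$$\delta(B)\le2\delta(A^{(J)})\max_{\tau\in\cP_J}\delta(B\cap\tau)
\lesssim2^{m-J}\max_{\tau\in\cP_J}\delta(B\cap\tau).$$
So $\delta(B\cap\tau)\gtrsim2^J$ for some $\tau\in\cP_J$. By (\ref{delta}) there is
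a vector $a$ supported in $B\cap\tau$ with $|a|=1$ and
$\|a\|_+^2\lesssim2^{-J}$. For $j\ge J$ we have $\|a\|_{+,j}=1$. For $j\le J$,
Lemma \ref{levels} gives
$$2^{j-J}=2^{j-J}\|a\|_{+,J}^2\lesssim\|a\|_{+,j}^2\lesssim2^j\|a\|_{+,0}^2
\lesssim2^{j-J}.$$

Now let $\sigma=-$. Choose $B_1\subset B$ containing exactly one point from each
member of $\cP_J$ which meets $B$. By (A3), $\delta(B)\lesssim2^J\delta(B_1)$. By
(\ref{delta}) there is a vector $a$ supported in $B_1$ with $\|a\|_-=1$ and
$|a|^2\lesssim2^{J-m}$. For $j\le J$, each member of $\cP_j$ contains at most one
point of $B_1$, so $\|a\|_{-,j}\approx1$ by Lemma \ref{block}(a). For $j\ge J$,
Lemma \ref{levels} gives
$$2^{J-j}\approx2^{J-j}\|a\|_{-,J}^2\lesssim\|a\|_{-,j}^2\lesssim2^{m-j}|a|^2
\lesssim2^{J-j}.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{halve}] We first transfer the problem
to $H$. For $k\in A$ and $0\le j\le m$, apply Lemma \ref{block}(b) to the space
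$\one_{Z_{k,j}}(E_k+S_kE_k)$, whose dimension is at most $2h(k)$. Call the
resulting operators $R_{k,j}$ and $R_{k,j}'$. Define $R_k:F\to H$ and
$R_k':H\to F$ by
$$R_kx=(R_{k,j}\one_{Z_{k,j}}x)_{j=0}^m,\qquad
R_k'\xi=\sum_{j=0}^mR_{k,j}'\xi_j.$$
Then $R_k'R_k$ is the identity on $E_k+S_kE_k$. By Lemma \ref{zones}(b),
\begin{equation}\label{transfer}
\tn{(R_kx_k)}\lesssim\|(x_k)\|,\qquad\|(R_k'\xi_k)\|\lesssim\tn{(\xi_k)}
\end{equation}
for all $x_k\in F$ and $\xi_k\in H$. The hypothesis on $(S_k)$ therefore gives
\begin{equation}\label{model}
\tn{(R_kS_kx_k)}\lesssim\tn{(R_kx_k)}\qquad\text{for all }x_k\in E_k.
\end{equation}

Put $q_J(\xi)=\sum_j\omega_J(j)|\xi_j|^2$, and let $M\ge2$ be a large absolute
constant. Let $A'$ be the set of those $k\in A$ for which the condition
\begin{equation}\label{good}
q_J(R_kS_kx)\le Mq_J(R_kx)\qquad\text{for all }x\in E_k,\ 0\le J\le m,
\end{equation}
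fails.

{\it (The size of $A'$.)} Suppose that $\delta(A')>\frac12\delta(A)$. For each
$k\in A'$ choose $J=J(k)$ and $x_k\in E_k$ so that $\xi_k=R_kx_k$ and
$\eta_k=R_kS_kx_k$ satisfy
$$q_J(\eta_k)=1,\qquad q_J(\xi_k)<1/M.$$
Put $\theta=1/(M(m+1))$. Classify the points $k\in A'$ according to $J(k)$ and
the integer parts of the numbers
$$\theta^{-1}\omega_J(j)|\xi_{k,j}|^2,\qquad\theta^{-1}\omega_J(j)|\eta_{k,j}|^2,
\qquad0\le j\le m.$$
The number of classes is bounded in terms of $D$ and $M$. By (A2), some class
$B$ satisfies $\delta(B)\ge\frac12\delta(A')\ge\frac14\delta(A)$. Let $J$ be the
common value of $J(k)$ on $B$, and let $a$ be given by Lemma \ref{test}. Fix
$l\in B$, and consider families which vanish outside $B$. We have
$$\tn{(a_k\xi_k)}^2\le\sum_j\|a\|_{\sigma,j}^2\max_{k\in B}|\xi_{k,j}|^2
\lesssim\sum_j\big(\omega_J(j)|\xi_{l,j}|^2+\theta\big)\le\frac2M,$$
whereas
$$\tn{(a_k\eta_k)}^2\ge\sum_j\|a\|_{\sigma,j}^2\min_{k\in B}|\eta_{k,j}|^2
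\gtrsim\sum_j\big(\omega_J(j)|\eta_{l,j}|^2-\theta\big)=1-\frac1M.$$
The implied constants do not depend on $M$. So for a sufficiently large
absolute $M$ this contradicts (\ref{model}). We fix such an $M$, and conclude
that $\delta(A')\le\frac12\delta(A)$.

{\it (Extension outside $A'$.)} Let $k\in A\setminus A'$. For every $t>0$, the
function $j\mapsto\min(1,t2^{\sigma j})$ on $[0,m]$ is within a factor $2$ of a
constant multiple of some $\omega_J$. Hence (\ref{Kt}) and (\ref{good}) give
$$K(t,R_kS_kx)\lesssim K(t,R_kx),\qquad x\in E_k,\ t>0.$$
Apply Theorem \ref{couple} to the map $R_kx\mapsto R_kS_kx$ on $R_kE_k$. We
obtain an operator $U_k$ on $H$, of norm $\lesssim1$ for both $|\cdot|$ and
$|\cdot|_\Lambda$, with $U_kR_k=R_kS_k$ on $E_k$. Then
$$T_k=R_k'U_kR_k$$
extends $S_k$. Put $U_k=0$ for $k\in A'$. By (\ref{transfer}) and Lemma
\ref{mult},
$$\|(T_kx_k)_{k\in A\setminus A'}\|\lesssim\|(x_k)_{k\in A\setminus A'}\|$$
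for all $x_k\in F$.
\end{proof}

This establishes Theorem \ref{diag}, and with it Theorems \ref{finite} and
\ref{main}.

\end{document}
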